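\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}
\title[The Kurosh problem for QVOAs]{The Kurosh problem for quasi-vertex operator algebras and their characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

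\begin{abstract}
This paper studies the finiteness condition that underlies the modularity of characters. A strongly finitely generated quasi-vertex operator algebra (QVOA) is $C_2$-cofinite exactly when its associated variety is a point. We show that this is false for finitely generated QVOAs. We construct a QVOA on two generators whose $C_2$-algebra is nil in positive degrees but infinite-dimensional, and whose character grows exponentially and so is not a function on the upper half-plane. This is an analog of Golod's theorem on nil algebras. More generally, we attach a QVOA to a real positive semidefinite quadratic form. Its associated variety is a point if the form has no rational zero in the positive orthant, whereas it is $C_2$-cofinite if and only if the form has no real zero there. The proof rests on an ampleness estimate on $\Mbar_{0,n}$ that is uniform in $n$. Finally, we give a criterion for $C_2$-cofiniteness that does hold for all finitely generated QVOAs of CFT-type, and that involves words of a single length.
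\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The character of a vertex operator algebra (VOA) $V$ is at first only a formal $q$-series. Zhu \cite{Zhu} found a condition that makes it a function on the upper half-plane satisfying a modular differential equation. The condition is that the commutative algebra
\[
R(V)=V/C_2(V),\qquad C_2(V)=\operatorname{span}\{u(-2)v\mid u,v\in V\},
\]
be finite-dimensional, in which case $V$ is called $C_2$-cofinite. The mechanism is that a certain quotient of $M\otimes V$ is then finitely generated over the ring $M$ of modular forms. Recently Barake, Chuchman, Franc, Mason and Nasserden \cite{BCFMN}, with applications to characters in mind, identified $M\otimes V$ with the space of $V$-valued modular forms. They also showed that the natural setting for this identification is that of quasi-vertex operator algebras (QVOAs), in which only the $\mathfrak{sl}_2$ part of the Virasoro symmetry is kept.

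In practice Zhu's condition is checked geometrically. If $V$ is \emph{strongly} finitely generated, then $R(V)$ is a finitely generated algebra. By the Nullstellensatz, $V$ is then $C_2$-cofinite exactly when its associated variety $X_V$ is a point \cite{Arakawa}. This is the last step in the recent proof by Dong, Gao, Ren and Zhu \cite{DGRZ} that a simple, strongly finitely generated, rational VOA of CFT-type is $C_2$-cofinite. Zhu's conjecture predicts that rationality alone suffices, and this is also known for unitary VOAs \cite{DRXZ}. In general, however, a rational VOA is only known to be finitely generated \cite{DZ}. So one is led to ask:
\begin{quote}
If $V$ is finitely generated and every element of positive degree in $R(V)$ is nilpotent, is $R(V)$ finite-dimensional?
\end{quote}
This is the Kurosh problem for vertex algebras. Without finite generation there are trivial counterexamples, given by square-zero extensions. With it the answer is yes for commutative vertex algebras, and one might expect locality to force the same answer in general. For associative algebras the answer is no, by Golod's theorem \cite{Golod}. Our first main result is that QVOAs behave like associative algebras.

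\begin{thm}\label{main1}
Let $0<\theta<1$ be irrational. There is a QVOA $V$ of CFT-type, generated by two quasi-primary states of conformal degree $6$, with the following properties.
\begin{enumerate}
\item[(a)] Every element of $R(V)_+$ is nilpotent, so $X_V$ is a point. Zhu's algebra $A(V)$ has exactly one finite-dimensional simple module.
\item[(b)] The space $R(V)_+/R(V)_+^2$ is infinite-dimensional. Thus $V$ is neither $C_2$-cofinite nor strongly finitely generated.
\item[(c)] The radius of convergence $\rho$ of the character $\sum_n \dim V_n\,q^n$ satisfies
\[
2^{-15}\leq \rho\leq \frac{\theta^{\theta/(1+\theta)}}{1+\theta}<1.
\]
\end{enumerate}
\end{thm}

The reason behind Theorem \ref{main1} is that nilpotence is tested one state at a time, and so sees only rational directions in a multigrading. Finiteness depends on all real directions. Our second main result makes this precise.

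\begin{thm}\label{main2}
Let $B$ be a positive semidefinite real quadratic form on $\RR^r$ that is positive on the standard basis vectors $e_c$. For nonzero $\alpha\in\ZZ_{\geq0}^r$ put
\begin{equation}\label{eq:f}
f(\alpha)=4+|\alpha|+\lceil B(\alpha)\rceil .
\end{equation}
There is a $\ZZ_{\geq 0}^r$-graded QVOA $V_B$ of CFT-type, generated by quasi-primary states $x_c$ of multidegree $e_c$ and conformal degree $f(e_c)$, such that:
\begin{enumerate}
\item[(a)] Nonzero homogeneous states of multidegree $\alpha\neq0$ have conformal degree at least $f(\alpha)$. This bound is attained if $|\alpha|\geq3$ and $\alpha$ has at least two nonzero coordinates.
\item[(b)] If $B$ has no nontrivial zero in $\ZZ_{\geq0}^r$, then the associated variety of $V_B$ is a point.
\item[(c)] $V_B$ is $C_2$-cofinite if, and only if, $B$ has no nontrivial zero in $\RR_{\geq0}^r$.
\end{enumerate}
\end{thm}

The algebra $V_B$ is defined by imposing the lower bound in (a), and the difficulty is to show that it does not collapse. For integral $B$ one could map it to a lattice vertex algebra, whose correlation functions are products of powers of the $z_i-z_j$. For irrational $B$ such products are not rational functions. We construct the correlation functions instead as sections of a line bundle on $\Mbar_{0,m+1}$, where $m=|\alpha|$. The form $B$ contributes nothing to the numerical class of this bundle. There are about $2^m$ rounding errors, one for each boundary divisor, and we show that the constant $4$ in \eqref{eq:f} absorbs all of them for every $m$.

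Our third result says what should replace the Nullstellensatz. Given homogeneous generators $x_1,\dots,x_r$, a \emph{word} of length $m$ is a state $x_{c_1}(n_1)\cdots x_{c_m}(n_m)\bone$ with $n_i\in\ZZ$. Its \emph{excess} is $-\sum_i(n_i+1)$, which is its conformal degree minus the sum of the degrees of its letters.

\begin{thm}\label{main3}
Let $V$ be a QVOA of CFT-type, generated by finitely many homogeneous states of positive degree. Then $V$ is $C_2$-cofinite if, and only if, there is an $m\geq1$ such that every word of length $m$ and excess at most $0$ is a linear combination of shorter words.
\end{thm}

We do not settle Zhu's conjecture. The algebras of Theorem \ref{main1} are not simple and have no conformal vector. They show that a proof which passes through the associated variety must use more than finite generation and $\mathfrak{sl}_2$-symmetry in its last step. A conformal vector can be adjoined, at the cost of making the associated variety a line (Corollary \ref{c:conformal}).

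Let us indicate the sources of the methods. Free vertex algebras and their monomial spanning sets are due to Roitman \cite{Roitman1}. The closest construction known to us is his \cite{Roitman2}, which builds vertex algebras from rational functions with controlled poles. Describing dual spaces by vanishing conditions on diagonals goes back to Feigin and Stoyanovsky \cite{FS}, and $f$ resembles the patterns of zeros of Wen and Wang \cite{WW}. Divisors on $\Mbar_{0,n}$ attached to functions on abelian groups were studied by Fedorchuk \cite{Fedorchuk}. Lemma \ref{l:sl2} is taken from the proof of \cite[Lemma 3.2]{DGRZ}.

The paper is organized as follows. In Section \ref{s:algebras} we define $V_B$ and bound it from above. In Section \ref{s:moduli} we bound it from below. Section \ref{s:test} contains the proof of Theorem \ref{main3}. In Section \ref{s:characters} we prove Theorems \ref{main1} and \ref{main2} and draw consequences for modularity. Appendix \ref{AppA} collects the facts about $\Mbar_{0,n}$ that we use.

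\subsection{Notation}
For QVOAs we follow \cite[Section 2.8]{FHL} and \cite[Appendix B]{BCFMN}.
\begin{itemize}
\item[---] $Y(u,z)=\sum_n u(n)z^{-n-1}$ and $T=L(-1)$.
\item[---] A QVOA of CFT-type is a graded vertex algebra $V=\CC\bone\oplus V_1\oplus V_2\oplus\cdots$ with $\dim V_n<\infty$, together with an $\mathfrak{sl}_2$-action by $L(0),L(\pm1)$ such that $L(0)$ gives the grading and
\begin{equation}\label{eq:mobius}
[L(1),Y(u,z)]=Y\big((L(1)+2zL(0)+z^2T)u,z\big).
\end{equation}
\item[---] A subscript $+$ denotes the part of positive degree.
\item[---] The product on $R(V)$ is induced by $u(-1)v$, and $X_V=\operatorname{Spec}R(V)_{\mathrm{red}}$. The algebra $R(V)$ is finitely generated exactly when $V$ is strongly finitely generated \cite[Corollary 2.6.2]{Arakawa}.
\item[---] Elements $\alpha\in\ZZ_{\geq0}^r$ are called \emph{types}, and $|\alpha|=\sum_c\alpha_c$.
\item[---] $M=\CC[E_4,E_6]$ and $\dim_qV=\sum_n\dim V_n\,q^n$.
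\end{itemize}

\section{QVOAs with prescribed lowest degrees}\label{s:algebras}

Fix $B$ and $f$ as in Theorem \ref{main2}. Put $h_c=f(e_c)$ and $N=2\max_c h_c$.

\subsection{The free algebra}
Let $\fn$ be the Lie algebra with generators $x_c(n)$, for $1\leq c\leq r$ and $n\in\ZZ$, and relations
\begin{equation}\label{eq:locality}
\sum_{j=0}^N(-1)^j\binom Nj\,[x_c(n+N-j),x_d(k+j)]=0 .
\end{equation}
If $x_c(z)=\sum_n x_c(n)z^{-n-1}$, these relations say that $(z-w)^N[x_c(z),x_d(w)]=0$. The Virasoro algebra $\Vir$ acts on the span of the generators by
\begin{equation}\label{eq:primary}
[L(j),x_c(z)]=\big(z^{j+1}\partial_z+(j+1)h_cz^j\big)x_c(z),
\end{equation}
with trivial action of the center. Since $z-w$ divides $z^{j+1}-w^{j+1}$, this action preserves the span of the relations. So we may form the semidirect product $\Vir\ltimes\fn$. Let $\fp$ be the span of the $L(j)$ with $j\geq-1$.

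Let $U$ be the quotient of the enveloping algebra of $\fn$ by the left ideal generated by the $x_c(n)$ with $n\geq0$, and let $\bone$ be the class of $1$. The span of these $x_c(n)$ is stable under $\fp$. Hence $U$ is a $\fp\ltimes\fn$-module with $\fp\bone=0$. It has a bigrading $U=\bigoplus U_{\alpha,n}$ by type and by $L(0)$-eigenvalue, in which $x_c(n)$ has type $e_c$ and degree $h_c-n-1$.

\begin{lem}
$U$ is a bigraded vertex algebra satisfying \eqref{eq:mobius}. It is generated by the quasi-primary states $x_c=x_c(-1)\bone$, and $Y(x_c,z)=x_c(z)$.
\end{lem}
\begin{proof}
We first check that the $x_c(z)$ are fields. Suppose that $x_c(n)v=0$ for all $c$ and all $n\geq n_0$. For such $n$, relation \eqref{eq:locality} writes $x_c(n+N)x_d(k)v$ in terms of the states $x_c(n+N-j)x_d(k+j)v$ with $j\geq1$. Descending induction on $k$, starting from $k\geq n_0$, shows that $x_d(k)v$ is also killed by all $x_c(n)$ with $n\gg0$. As $U$ is generated from $\bone$, the claim follows.

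The fields $x_c(z)$ are mutually local and translation covariant, and $x_c(z)\bone\in U[[z]]$. The existence theorem \cite[Theorem 4.5]{Kac} gives the vertex algebra structure. The iterate formula shows that it respects the bigrading, and \eqref{eq:primary} gives $L(1)x_c=0$.

Let $E(z)$ be the difference of the two sides of \eqref{eq:mobius}. It is a field, and by \eqref{eq:primary} it is local with each $x_c(w)$. It kills $\bone$, because $e^{-zT}L(1)e^{zT}=L(1)+2zL(0)+z^2T$. If $E(z)v=0$, then $(z-w)^KE(z)x_c(w)v=0$ for large $K$. Since $z-w$ acts invertibly on $U((z))((w))$, we get $E(z)x_c(w)v=0$. Hence $E(z)=0$.
\end{proof}

\subsection{The main construction}
Call $u\in U_{\alpha,n}$ \emph{low} if $\alpha\neq0$ and $n<f(\alpha)$. Let $\cI_0$ be the $\fn$-submodule generated by the low states. The $L(j)$ with $j\geq0$ take low states to low states, so
\[
\cI=\sum_{k\geq0}T^k\cI_0
\]
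is a $\fp\ltimes\fn$-submodule. It is stable under $T$ and under the modes of the generators, and is therefore an ideal. It is bigraded and has no component of type $0$.

\begin{dfn}
Set $V_B=U/\cI$. We write $V_{\alpha,n}$ for its part of type $\alpha$ and conformal degree $n$.
\end{dfn}

\begin{prop}\label{p:upper}
$V_B$ is a QVOA of CFT-type, and $\dim (V_B)_n\leq (n+1)(2^{N+2}r)^n$.
\end{prop}
\begin{proof}
The part of type $0$ is $\CC\bone$, and $V_{\alpha,n}\neq0$ implies $n\geq|\alpha|$. So it suffices to prove the bound.

For a generator $a$, let $a[s]$ be its mode that raises degrees by $s$. Relation \eqref{eq:locality} expresses $a[s]b[t]$ through the products
\[
a[s+j]b[t-j]\quad(1\leq j\leq N),\qquad b[t-j]a[s+j]\quad(0\leq j\leq N).
\]
If $t>s+N$, the right-hand factor in each of these raises degrees by less than $t$. Now consider a word $a_m[s_m]\cdots a_1[s_1]\bone$ of degree $n$. It vanishes unless $m\leq n$ and all partial sums $s_1+\dots+s_k$ are nonnegative. If $s_k>s_{k+1}+N$, the rewriting above lowers the $k$th partial sum and fixes the others. The process terminates, so $(V_B)_n$ is spanned by words with nonnegative partial sums and with $s_k\leq s_{k+1}+N$ for all $k$.

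For such a word the $m$ integers $s_1$ and $s_{k+1}-s_k+N$ are nonnegative. They determine the $s_k$, and their sum is $s_m+N(m-1)\leq n+Nm$. There are therefore at most $r^m2^{n+(N+1)m}$ such words of length $m$. Summing over $m\leq n$ gives the result.
\end{proof}

\section{Correlation functions and moduli of rational curves}\label{s:moduli}

Throughout this section $\alpha$ is a type with $m=|\alpha|\geq3$. Let $I$ be a set of $m$ indices, and give each $i\in I$ a color $c(i)$, so that color $c$ occurs $\alpha_c$ times. Let $G$ be the group of color-preserving permutations of $I$. A nonempty subset $J\subseteq I$ has type $\sum_{j\in J}e_{c(j)}$, and we write $f(J)$ and $B(J)$ for the values at this type. We also put $h(J)=\sum_{j\in J}h_{c(j)}$.

\subsection{Functionals from rational functions}
Let $F$ be a translation invariant rational function of the $z_i$, $i\in I$. For $|J|\geq2$, let $\ord_JF$ be the order at $\varepsilon=0$ after replacing $z_j$ by $\varepsilon z_j$ for all $j\in J$. By translation invariance, this is the multiplicity of $F$ along the diagonal where the $z_j$, $j\in J$, coincide.

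\begin{dfn}
Let $\cF$ be the space of translation invariant rational functions $F$, with poles only along the hyperplanes $z_i=z_j$, that are homogeneous of degree $f(I)-h(I)$ and satisfy
\[
\ord_JF\geq f(J)-h(J)\qquad (J\subseteq I,\ |J|\geq2).
\]
\end{dfn}

\begin{lem}\label{l:functional}
There is an injective linear map $\cF^G\to (V_{\alpha,f(\alpha)})^*$.
\end{lem}
\begin{proof}
Let $F\in\cF^G$. We define a functional $\lambda$ on the free associative algebra on the symbols $x_c(n)$. It is zero in types other than $\alpha$. For each ordering $i_1,\dots,i_m$ of $I$ we require that
\[
\lambda\big(x_{c(i_1)}(z_{i_1})\cdots x_{c(i_m)}(z_{i_m})\big)
\]
be the expansion of $F$ in the region $|z_{i_1}|>\dots>|z_{i_m}|$. This is consistent because $F$ is $G$-invariant. The functional $\lambda$ determines $F$, and by homogeneity it is supported in degree $f(\alpha)$.

The function $(z_i-z_j)^NF$ has no pole along $z_i=z_j$. Its expansion is therefore unchanged when $i$ and $j$ are adjacent in the ordering and are exchanged. So $\lambda$ kills the two-sided ideal generated by \eqref{eq:locality}. No negative power of $z_{i_m}$ occurs in the expansion, so $\lambda$ descends to $U$. It kills $TU$ because $F$ is translation invariant.

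It remains to show that $\lambda(\cI_0)=0$. The space $\cI_0$ is spanned by words having a terminal segment that is low. Let $J$ consist of the last $k$ indices of an ordering. We must show that every monomial in the expansion of $F$ has total degree at least $f(J)-h(J)$ in the $z_j$, $j\in J$. For $k=1$ this bound is $0$, and it was just noted. For $k\geq2$ write $F=P/\Delta$, where $P$ is a polynomial and $\Delta=\prod_{\{i,j\}}(z_i-z_j)^N$. Every monomial of $P$ has degree at least $\ord_JP$ in these variables. Every monomial in the expansion of $(z_i-z_j)^{-1}$ has degree $-1$ in them if $i,j\in J$, and nonnegative degree otherwise. So each monomial in the expansion of $F$ has degree at least $\ord_JP-\ord_J\Delta=\ord_JF$, as required.
\end{proof}

\subsection{The line bundle}
Let $X=\Mbar_{0,m+1}$, with markings indexed by $I\cup\{\infty\}$. We use the notation and facts of Appendix \ref{AppA}. In particular, the boundary divisors $\delta_J$ are indexed by the subsets $J\subset I$ with $2\leq|J|\leq m-1$, and all sums involving $\delta_J$ are over such subsets. For a real function $\varphi$ on the nonempty subsets of $I$, define
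\[
D(\varphi)=\varphi(I)\psi_\infty+\sum_{i\in I}\varphi(\{i\})\psi_i-\sum_J\varphi(J)\delta_J\ \in\operatorname{Pic}(X)\otimes\RR .
\]
By (A2), we have $\cF=H^0(X,\cL)$ for the line bundle
\[
\cL=\big(f(I)-h(I)\big)\psi_\infty-\sum_J\big(f(J)-h(J)\big)\delta_J .
\]
Permuting the variables makes $\cL$ a $G$-equivariant bundle. Since $f$ and $h$ agree on singletons, its class is $D(f-h)$.

\begin{lem}\label{l:class}
Let $\eta(J)=\lceil B(J)\rceil-B(J)\in[0,1)$. The class of $\cL$ is $4\kappa+D(\eta)$.
\end{lem}
\begin{proof}
By (A3), $D$ kills the indicator function of the condition $i\in J$. By (A2), it kills the indicator function of the condition $\{i,j\}\subseteq J$ for $i\neq j$. The functions $h(J)$, $|J|$ and $B(J)$ are real linear combinations of these indicator functions. Finally $D(1)=\psi-\delta=\kappa$. The claim now follows from \eqref{eq:f}.
\end{proof}

\subsection{A uniform ampleness estimate}
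What matters in the next lemma is that the constant does not depend on $m$.

\begin{lem}\label{l:nef}
If $0\leq t_J\leq1$ for all $J$, then $3\kappa-\sum_Jt_J\delta_J$ is nef on $X$.
\end{lem}
\begin{proof}
First consider $\Mbar_{0,n}$ for any $n\geq4$. Sum (A3) over all pairs of markings. This writes $\psi$ as a sum of boundary divisors, in which a divisor separating $j$ markings from the others has coefficient
\[
\frac{j(n-j)}{n-1}\geq\frac{2(n-2)}{n-1}\geq\frac43 .
\]
So $3\kappa-\delta=3\psi-4\delta$ is a nonnegative combination of boundary divisors. It has nonnegative degree on every irreducible curve not contained in the boundary.

Now let $C\subseteq X$ be any irreducible curve. Let $S\cong\prod_v\Mbar_{0,n_v}$ be the smallest closed stratum containing $C$, and let $\kappa_v$ and $\delta_v$ be the classes pulled back from the factor $v$. The image of $C$ in each factor is either a point or a curve not contained in the boundary. Hence $\delta_v\cdot C\leq3\kappa_v\cdot C$.

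If $\delta_J\supseteq S$, then $\delta_J\cdot C\leq0$ by (A4) and (A5). The remaining $\delta_J$ do not contain $C$, and their sum restricts to $\sum_v\delta_v$ on $S$. Therefore
\[
\sum_Jt_J\,\delta_J\cdot C\leq\sum_v\delta_v\cdot C\leq3\sum_v\kappa_v\cdot C=3\kappa\cdot C.\qedhere
\]
\end{proof}

\begin{prop}\label{p:ample}
$\cL=K_X+\delta+A$ for an ample line bundle $A$.
\end{prop}
\begin{proof}
Put $A=\cL-K_X-\delta$. Choose $0<t<1$ with $\eta(J)\leq t$ for all $J$. By Lemma \ref{l:class}, the class of $A$ is
\[
3(1-t)\kappa+t\Big(3\kappa-\sum_J\frac{\eta(J)}{t}\delta_J\Big)+\eta(I)\psi_\infty+\sum_{i\in I}\eta(\{i\})\psi_i .
\]
The first term is ample. The others are nef, by Lemma \ref{l:nef} and (A4).
\end{proof}

\subsection{Sections indexed by trees}
Let $\Sigma$ be the set of zero-dimensional strata of $X$. These correspond to the rooted binary trees with leaves labeled by $I$.

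\begin{prop}\label{p:surj}
The evaluation map $H^0(X,\cL)\to\bigoplus_{p\in\Sigma}\cL|_p$ is surjective.
\end{prop}
\begin{proof}
Let $d=\dim X$, and write $p\in\Sigma$ as an intersection $D_1\cap\dots\cap D_d$ of boundary divisors. Put $\delta'=\delta-\sum_kD_k$ and
\[
\cL'=\cL-\delta'=K_X+D_1+\dots+D_d+A.
\]
Let $X_0=X$ and $X_k=D_1\cap\dots\cap D_k$. By adjunction, the restriction of $\cL'$ to $X_k$ is $K_{X_k}+(D_{k+1}+\dots+D_d+A)|_{X_k}$. The kernel of $\cL'|_{X_k}\to\cL'|_{X_{k+1}}$ is thus
\[
K_{X_k}+(D_{k+2}+\dots+D_d+A)|_{X_k},
\]
whose $H^1$ vanishes by (A6). So a nonzero vector in $\cL'|_p$ extends, one step at a time, to a section of $\cL'$ on $X$.

Multiply this section by an equation of $\delta'$. The divisor $\delta'$ misses $p$ and contains every other point of $\Sigma$. We obtain a section of $\cL$ that is nonzero at $p$ and vanishes on the rest of $\Sigma$.
\end{proof}

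\begin{thm}\label{t:lower}
The dimension of $V_{\alpha,f(\alpha)}$ is at least the number of free $G$-orbits in $\Sigma$. In particular it is positive if $\alpha$ has at least two nonzero coordinates. If $r=2$ and $\alpha=(a,b)$ with $a,b\geq1$, then
\[
\dim V_{\alpha,f(\alpha)}\geq\binom{a+b-2}{a-1}.
\]
\end{thm}
\begin{proof}
The surjection of Proposition \ref{p:surj} is $G$-equivariant, so it is surjective on invariants. Each free orbit contributes a line to the invariants of the target. The first claim follows from Lemma \ref{l:functional}.

A chain $J_2\subset J_3\subset\dots\subset J_{m-1}\subset I$ with $|J_k|=k$ defines a point $\bigcap_k\delta_{J_k}$ of $\Sigma$. Its stabilizer in the symmetric group of $I$ is generated by the transposition of the two elements of $J_2$. If these have different colors, the $G$-orbit is free. When $r=2$, such orbits are classified by the sequence of colors of the remaining $a+b-2$ indices, of which $a-1$ have the first color.
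\end{proof}

\section{A finite test for $C_2$-cofiniteness}\label{s:test}

In this section $V$ is any QVOA of CFT-type generated by homogeneous states $x_1,\dots,x_r$ of positive degrees at most $h$. Let $W_m$ be the span of the words of length at most $m$. We write $\deg_iF$ for the degree of a rational function $F$ in the variable $z_i$.

\begin{lem}[cf.\ {\cite[Lemma 3.2]{DGRZ}}]\label{l:sl2}
Let $F(z_1,\dots,z_k)\neq0$ be a translation invariant rational function, homogeneous of degree $E$, with poles only along the diagonals. Then $2E\leq\sum_i\deg_iF$.
\end{lem}
\begin{proof}
Multiplication by $z_i-z_j$ adds $2$ to both sides, so we may assume that $F$ is a polynomial. Put $d_i=\deg_iF$. The polynomials of degree at most $d_i$ in each $z_i$ form a finite-dimensional $\mathfrak{sl}_2$-module with lowering operator $\sum_i\partial_{z_i}$. In this module $F$ is a lowest weight vector of weight $2E-\sum_id_i$, and such a weight is at most $0$.
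\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that the condition holds for $m$. Let $n>0$, and let $\lambda$ be a nonzero functional on $V$ that is supported on $V_n$ and kills $C_2(V)$. We show that $n<mh$, which proves that $V$ is $C_2$-cofinite.

Let $k$ be minimal with $\lambda(W_k)\neq0$, and choose letters such that
\[
F=\lambda\big(Y(x_{c_1},z_1)\cdots Y(x_{c_k},z_k)\bone\big)\neq0 .
\]
This is the expansion of a rational function with poles only on the diagonals, and the function does not depend on the order of the fields \cite{FHL}. It is translation invariant, because $TV\subseteq C_2(V)$. It is homogeneous of degree $E=n-\sum_i\deg x_{c_i}$. Since $\lambda$ kills $x_c(j)V$ for $j\leq-2$, placing the $i$th field first shows that $\deg_iF\leq0$. Lemma \ref{l:sl2} gives $E\leq0$, so $n\leq kh$. It remains to see that $k<m$.

If $k\geq2$, then Lemma \ref{l:sl2} also provides an index $i$ with
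\[
d=\deg_iF\geq 2E/k\geq E .
\]
Let $F'$ be the coefficient of $z_i^d$ in the expansion of $F$ at $z_i=\infty$. It is nonzero and has poles only on the diagonals. It is translation invariant because it is the leading coefficient, and it is homogeneous of degree $E-d\leq0$. Moreover $F'$ is the correlation function of the other $k-1$ fields for the functional $\lambda\circ x_{c_i}(-d-1)$.

This step used only translation invariance and the inequality $E\leq 0$, so it can be repeated. If $k\geq m$, then after $k-m$ steps we obtain modes $y_1,\dots,y_{k-m}$ of generators and a word $w$ of length $m$ and excess at most $0$ such that
\[
\lambda(y_1\cdots y_{k-m}w)\neq0 .
\]
By hypothesis $w\in W_{m-1}$. Thus $\lambda(W_{k-1})\neq0$, contrary to the choice of $k$.

Conversely, suppose that $V$ is $C_2$-cofinite. Choose finitely many homogeneous states representing a basis of $R(V)_+$, and choose $\ell$ so that they all lie in $W_\ell$. By the spanning theorem of Gaberdiel and Neitzke \cite{GN}, which holds for graded vertex algebras \cite{Li}, $V$ is spanned by the states
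\[
u_1(-n_1)\cdots u_j(-n_j)\bone,\qquad n_1>\dots>n_j\geq1,
\]
with the $u_i$ among these representatives. Such a state has degree at least $j^2/2$, and it lies in $W_{j\ell}$ by the iterate formula. Hence $V_n$ is spanned by words of length at most $\ell\sqrt{2n}$. A word of length $m$ and excess at most $0$ has degree at most $mh$. It therefore lies in $W_{m-1}$ as soon as $m>2h\ell^2$.
\end{proof}

\section{Associated varieties and characters}\label{s:characters}

\subsection{Nilpotent states and indecomposable states}
We return to $V=V_B$. The following two lemmas separate rational from real directions.

\begin{lem}\label{l:nil}
If $B(\alpha)>0$, then every state of type $\alpha$ has nilpotent image in $R(V)$ and in $A(V)$.
\end{lem}
\begin{proof}
Let $u$ have type $\alpha$ and components of degree at most $n$. Its $k$th power, for the $(-1)$-product or for Zhu's product, has type $k\alpha$ and components of degree at most $kn$. It vanishes for large $k$, since $f(k\alpha)>k^2B(\alpha)$.
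\end{proof}

Let $V^{\mathrm{dec}}$ be the span of $TV$ and of all $u(j)v$ with $u,v\in V_+$ and $j\leq0$. This bigraded subspace contains $C_2(V)$, and $V_+/V^{\mathrm{dec}}$ is a quotient of $R(V)_+/R(V)_+^2$.

\begin{lem}\label{l:indec}
If $\alpha\neq0$ and $B(\alpha)\leq1$, then $V_{\alpha,f(\alpha)}$ injects into $V_+/V^{\mathrm{dec}}$.
\end{lem}
\begin{proof}
The part of $TV$ of type $\alpha$ lies in degrees greater than $f(\alpha)$. Now let $u,v\in V_+$ be nonzero and bihomogeneous, of types $\beta$ and $\gamma$ with $\beta+\gamma=\alpha$. Both types are nonzero. For $j\leq0$ the degree of $u(j)v$ is at least
\[
f(\beta)+f(\gamma)-1\geq7+|\alpha|>5+|\alpha|\geq f(\alpha).\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (a) follows from the definition of $V_B$, Proposition \ref{p:upper} and Theorem \ref{t:lower}.

Under the hypothesis of (b), Lemma \ref{l:nil} shows that $R(V_B)_+$ is spanned by nilpotent elements. Since $R(V_B)$ is commutative, $R(V_B)_+$ is its nilradical.

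For (c), suppose first that $B$ has no nontrivial zero in $\RR_{\geq0}^r$. By compactness there is an $\varepsilon>0$ with $B(\alpha)\geq\varepsilon|\alpha|^2$ on this orthant. So for large $m$ all words of length $m$ and excess at most $0$ vanish, and Theorem \ref{main3} applies.

Suppose instead that $B(v)=0$ with $0\neq v\in\RR_{\geq0}^r$. As $B$ is semidefinite, $v$ lies in its radical. As $B(e_c)>0$ for all $c$, the vector $v$ has at least two nonzero coordinates. By Dirichlet's approximation theorem there are arbitrarily large $t$ for which $tv$ is as close as we please to some $\alpha\in\ZZ_{\geq0}^r$. This gives infinitely many types $\alpha$ that have at least two nonzero coordinates and satisfy $B(\alpha)=B(\alpha-tv)\leq1$. By Theorem \ref{t:lower} and Lemma \ref{l:indec}, the space $R(V_B)_+/R(V_B)_+^2$ is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
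Take $r=2$ and $V=V_B$ with
\[
B(a,b)=(a-\theta b)^2 .
\]
Then $f(1,0)=f(0,1)=6$. The form has no nontrivial integral zero, but it vanishes at $(\theta,1)$. The preceding proof gives (b) and the first assertion of (a).

Zhu's algebra is graded by types, and its part of type $0$ is $\CC$. By Lemma \ref{l:nil}, the ideal formed by the nonzero types is spanned by nilpotent elements. Every element of this ideal thus has trace zero on any finite-dimensional module, so the ideal acts nilpotently there. It therefore kills every finite-dimensional simple module. This completes the proof of (a).

The lower bound in (c) is Proposition \ref{p:upper} with $r=2$ and $N=12$. For the upper bound let $b\geq2$ and $a=\lceil\theta b\rceil$. Then $0<B(a,b)<1$, so $f(a,b)=a+b+5$, and Theorem \ref{t:lower} gives
\[
\dim V_{a+b+5}\geq\binom{a+b-2}{a-1}.
\]
As $b\to\infty$ we have $a/(a+b)\to p=\theta/(1+\theta)$. By Stirling's formula,
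\[
\limsup_{n\to\infty}\,(\dim V_n)^{1/n}\geq p^{-p}(1-p)^{-(1-p)}=(1+\theta)\,\theta^{-\theta/(1+\theta)}>1.\qedhere
\]
\end{proof}

\begin{ex}
Let $\theta=1/\sqrt2$. Then $x_1(-1)^5\bone=0$, because $f(5,0)=34>30$. On the other hand, Theorem \ref{t:lower} and Lemma \ref{l:indec} give the following lower bounds for the number of strong generators of type $(a,b)$ and degree $f(a,b)$.
\[
\begin{array}{|c|c|c|c|c|}\hline
(a,b)&(2,2)&(3,3)&(3,4)&(5,7)\\\hline
f(a,b)&9&11&12&17\\\hline
\text{lower bound}&2&6&10&210\\\hline
\end{array}
\]
\end{ex}

\subsection{Consequences for modularity}
Let $G_{2k}\in M$ be the Eisenstein series in the expansion $\wp(z)=z^{-2}+\sum_{k\geq2}(2k-1)G_{2k}z^{2k-2}$. Let $Z(V)$ be the quotient of $M\otimes V$ by the $M$-submodule generated by the elements
\[
u(0)v,\qquad u(-2)v+\sum_{k\geq2}(2k-1)G_{2k}\,u(2k-2)v\qquad(u,v\in V).
\]
These are Zhu's relations for one-point functions on an elliptic curve, written in the flat coordinate.

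\begin{cor}
Let $V$ be the algebra of Theorem \ref{main1}. Then $Z(V)$ is not finitely generated over $M$, and no series $q^\mu\dim_qV$ satisfies a monic modular linear differential equation.
\end{cor}
\begin{proof}
The space $Z(V)/M_+Z(V)$ maps onto $V/V^{\mathrm{dec}}$, which is infinite-dimensional. A monic modular linear differential equation has a regular singular point at $q=0$ and no other singularity in the unit disc. So its formal solutions in $q^\mu\CC[[q]]$ converge for $0<|q|<1$, and Theorem \ref{main1}(c) applies.
\end{proof}

This should be compared with the theorem of Arakawa and Kawasetsu \cite{AK}. For a strongly finitely generated VOA, they obtain such an equation whenever $X_V$ has finitely many symplectic leaves.

\subsection{Adjoining a conformal vector}

\begin{cor}\label{c:conformal}
For every $c\in\CC$ there is a VOA $\widetilde V$ of CFT-type and central charge $c$, generated by $\omega$ and two primary states of degree $6$, with $R(\widetilde V)_{\mathrm{red}}=\CC[\omega]$. It is not strongly finitely generated, and its character has radius of convergence strictly between $0$ and $1$.
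\end{cor}
\begin{proof}
The algebra $V$ of Theorem \ref{main1} is a $\fp\ltimes\fn$-module. Let the central element of $\Vir$ act on it by $c$, and let $\widetilde V$ be the induced module for $\Vir\ltimes\fn$. By the Poincar\'e--Birkhoff--Witt theorem, $\widetilde V$ is the tensor product of $V$ with the enveloping algebra of the span of the $L(j)$, $j\leq-2$. Hence
\[
\dim_q\widetilde V=\dim_qV\cdot\prod_{n\geq2}(1-q^n)^{-1},
\]
which has the same radius of convergence as $\dim_qV$. The series $\sum_jL(j)z^{-j-2}$, $x_1(z)$ and $x_2(z)$ are mutually local fields on $\widetilde V$. The existence theorem makes $\widetilde V$ a VOA with $\omega=L(-2)\bone$.

The part of type $0$ is the universal Virasoro VOA, whose $C_2$-algebra is $\CC[\omega]$. The part of type $\alpha\neq0$ vanishes in degrees below $f(\alpha)$, and it equals $V_{\alpha,f(\alpha)}$ in degree $f(\alpha)$. So Lemma \ref{l:nil} holds for $\widetilde V$, and $R(\widetilde V)_{\mathrm{red}}=\CC[\omega]$.

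Lemma \ref{l:indec} also holds. The only new case is that $u$ or $v$ has type $0$. That state then has degree at least $2$, so $u(j)v$ has degree greater than $f(\alpha)$ for $j\leq0$. Thus $R(\widetilde V)$ is not finitely generated.
\end{proof}

\appendix
\section{Moduli of pointed rational curves}\label{AppA}

We list the standard facts used in Section \ref{s:moduli}. For (A1)--(A5) see \cite{Kapranov,Keel,KM}. Let $\psi_i$ be the cotangent line at the marking $i$, let $\psi=\sum_i\psi_i$, and let $\delta$ be the sum of all boundary divisors.

\begin{enumerate}
\item[(A1)] $\Mbar_{0,n}$ is smooth and projective of dimension $n-3$, and $\delta$ has simple normal crossings. The components of $\delta$ correspond to the partitions of the markings into two parts of size at least $2$. When the markings are $I\cup\{\infty\}$, we index a component by the part $J$ not containing $\infty$. Every nonempty intersection of components is irreducible and is a product $\prod_v\Mbar_{0,n_v}$. These intersections, together with the whole space, are the closed strata.

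\item[(A2)] Placing the marking $\infty$ at infinity defines a birational morphism from $\Mbar_{0,I\cup\{\infty\}}$ to the projective space of lines in $\CC^I/\CC(1,\dots,1)$. It pulls $\mathcal O(1)$ back to $\psi_\infty$. The order along $\delta_J$ is the multiplicity along the linear subspace where the $z_j$, $j\in J$, coincide. In particular the section $z_i-z_j$ shows that $\psi_\infty=\sum_{J\supseteq\{i,j\}}\delta_J$.

\item[(A3)] For distinct markings $i$ and $j$, the class $\psi_i+\psi_j$ is the sum of the boundary divisors that separate $i$ from $j$. In particular $\psi_i+\psi_\infty=\sum_{J\ni i}\delta_J$.

\item[(A4)] Each $\psi_i$ is nef, the canonical class is $K=\psi-2\delta$, and $\kappa=K+\delta=\psi-\delta$ is ample.

\item[(A5)] On a closed stratum $S=\prod_v\Mbar_{0,n_v}$, the class $\kappa$ restricts to $\sum_v\kappa_v$. A boundary divisor containing $S$ restricts to $-\psi'-\psi''$, where $\psi'$ and $\psi''$ are the cotangent lines at the two branches of its node. The sum of the other boundary divisors restricts to the boundary of $S$.

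\item[(A6)] Let $Y$ be a smooth complex projective variety, $D$ a reduced divisor with simple normal crossings (possibly empty), and $A$ an ample line bundle. Then $H^i(Y,K_Y+D+A)=0$ for $i>0$ \cite{Norimatsu}. This follows from Kodaira vanishing by induction on the dimension and on the number of components of $D$.
\end{enumerate}

\end{document}
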